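\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{adden}[prop]{Addendum}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathcal H}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Creating Runge neighborhood systems by topological isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf showed that a tame 2-complex in a complex surface is topologically isotopic to the core of a mapping cylinder with a Cantor set of Stein levels. For finite complexes, we make the core and all of these levels holomorphically convex in a single Stein neighborhood. The levels are then Runge in one another and extend to a family of Stein domains indexed by a full interval. Every continuous function on the core is a uniform limit of functions holomorphic on the outermost level. The main step is a version of Freedman's reimbedding theorem that uses no 3-handles and can be carried out with Weinstein handles. We also find a polynomially convex, locally flat slice disk for a knot that is not smoothly slice.
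\end{abstract}
\maketitle

\section{Introduction}

Eliashberg's construction of Stein manifolds \cite{E}, \cite{CE} produces a plurisubharmonic function along with the manifold. Its sublevel sets are holomorphically convex, so functions on a small one can be approximated by functions on a large one. In complex dimension 2 the construction is obstructed by the framings of the 2-handles. Gompf \cite{G1}, \cite{G2}, \cite{G} removed the obstruction by passing to the topological category and using Freedman's theory \cite{F}, \cite{FQ}. His method yields uncountable nests of Stein surfaces. However, each inner surface is located by the Disk Embedding Theorem, which says nothing about approximation. The purpose of this paper is to recover that part of Eliashberg's picture.

Let $\HH$ be a 4-dimensional 2-handlebody with core 2-complex $K$ and standard mapping cylinder structure $\psi\colon[0,1]\times\partial\HH\to\HH$. Put $\HH_\sigma=\psi([0,\sigma]\times\partial\HH)$, so that $\HH_0=K$, and let $\Sigma\subset[0,1]$ be the standard Cantor set. A topological embedding $g$ of $\HH$ in a complex surface is a {\em Stein onion} if $g(\inter\HH_\sigma)$ is Stein for each $\sigma\in\Sigma-\{0\}$, and the cells of $g(K)$ are smooth and totally real except at one point of each 2-cell. By \cite[Theorems~1.1 and~1.4]{G}, every collared topological embedding whose handles cluster only on a totally disconnected set is topologically ambiently isotopic to a Stein onion.

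For a compact subset $E$ of a Stein surface $\Omega$, let $\hat E$ denote its hull with respect to $\mathcal O(\Omega)$. We call $E$ {\em convex in $\Omega$} if $\hat E=E$. Its interior is then Stein and Runge in $\Omega$.

\begin{de}
For finite $\HH$, a Stein onion $g$ is a {\em Runge onion} if $g(\HH)$ has a Stein neighborhood $\Omega$ in which $g(\HH_\sigma)$ is convex for every $\sigma\in\Sigma$, including $\sigma=0$.
\end{de}

\begin{thm}\label{main}
Every collared topological embedding of a finite 2-handlebody in a complex surface is topologically ambiently isotopic to a Runge onion.
\end{thm}

\begin{cor}\label{approx}
For the resulting embedding $g$:
\begin{itemize}
\item[a)] There is a continuous $\varphi\colon g(\HH)\to[0,1]$ such that for every $t\in(0,1]$, the set $\{\varphi\le t\}$ is convex in $\Omega$ and $\{\varphi<t\}$ is Stein. For $t\in\Sigma$ these sets are $g(\HH_t)$ and its interior.
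\item[b)] The core $g(K)$ is the zero set of a smooth plurisubharmonic function $\rho\ge0$ on $\Omega$, and $\mathcal O(\Omega)$ is dense in $C(g(K))$.
\end{itemize}
\end{cor}

\begin{proof}
A convex subset of a Stein manifold is the zero set of a smooth, nonnegative plurisubharmonic exhaustion (cf.\ \cite[Theorem~1.3.8]{St}). This gives $\rho$. For each component $(s,t)$ of $[0,1]-\Sigma$, take such a function for $g(\HH_s)$ in $g(\inter\HH_t)$ and reparametrize its range as $[s,t)$. Use it in place of the mapping cylinder coordinate between these two levels. The result $\varphi$ is continuous, since the lengths $t-s$ tend to 0. Its closed sublevel sets are convex in Runge domains, hence in $\Omega$, and its open sublevel sets are increasing unions of their interiors. Finally, embed $\Omega$ properly in $\C^N$. Then $g(K)$ is polynomially convex and stratified by totally real manifolds, so polynomials are dense in $C(g(K))$ by \cite{SW}.
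\end{proof}

The same method gives a global statement in $\C^2$.

\begin{cor}\label{disk}
There is a knot in $S^3\subset\C^2$ that is not smoothly slice, but bounds a locally flat, polynomially convex disk in the unit ball. The disk is smooth and totally real except at one point.
\end{cor}

Earlier results on convexity up to isotopy are smooth. In dimensions at least 3, Cieliebak and Eliashberg \cite{CE2} determined which domains in a Stein manifold are isotopic to convex ones. Their criterion fails in dimension 2 \cite{MT}, even for $C^1$ boundaries \cite{NRS}. Real surfaces that satisfy the adjunction inequality acquire regular Stein neighborhood systems after smooth isotopy \cite{Fo}, \cite{Sl}. Theorem~\ref{main} needs no such condition, so it applies to a sphere in $\C^2$, for example.

One would most like every $g(\inter\HH_\sigma)$, $0<\sigma\le1$, to be Stein. We have neither proved nor disproved that this can be arranged. It would force the levels to be Runge in one another \cite{DoG}, and Theorem~\ref{main} shows that this requirement is no obstruction along a Cantor set. The other levels in Corollary~\ref{approx}(a) need not be homeomorphic to $\HH$. We also do not treat infinite handlebodies.

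The difficulty in Theorem~\ref{main} is first of all topological. A Stein domain is built from a smooth convex subdomain by attaching handles of index at most 2. Thus we must find arbitrarily tall towers inside a fixed tower, with no 3-handles in the complement. Section~\ref{smooth} does this by recasting the height raising arguments of Freedman and Quinn \cite{FQ} as handle slides. Section~\ref{weinstein} realizes the result by Weinstein handles, paying for each Legendrian zigzag with a new branch of the tower. Section~\ref{hulls} contains two lemmas on hulls. Section~\ref{freedman} constructs a single convex level, and Section~\ref{onions} assembles the onion. Everything is smooth and oriented unless otherwise stated. From now on, ``pseudoconvex'' and ``plurisubharmonic'' are meant in the strict sense.

\section{Reimbedding without 3-handles}\label{smooth}

Our towers are the generalized Casson towers of \cite[Section~2]{G}, with standard trivializing links. A 1-stage tower has {\em type $S$} if it is $F\times D^2$ for a surface $F$ with one boundary circle, and {\em type $D$} if it is a self-plumbed 2-handle. It is made from a 2-handle $h$ by deleting trivial disks bounded by a link in the solid torus $\partial_+h$. The link consists of Bing doubles (type $S$) or Whitehead doubles (type $D$) of parallel copies of the belt circle. Its 0-framed meridians are the {\em tips}. Thus the tower is a 1-handlebody in which each tip runs once over its own 1-handle. In type $S$ we divide the tips into two {\em sides}, each containing one tip from every Bing pair.

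For a word $w$ in $S$ and $D$, a tower of type $Sw$ or $Dw$ is made by attaching towers of type $w$ along all tips of a 1-stage tower. Stages with no tips are allowed. We abbreviate
\[
D_k=S^kD,\qquad w_0=D_7D_7 .
\]
Every tower is a boundary sum of its top stage pieces, and so is again a 1-handlebody. Its attaching circle $c$ always carries the canonical framing, which is preserved by inclusions of towers. We write $c^n$ for $n$ parallel copies of $c$.

In a 1-stage tower, $c$ meets the belt sphere of each 1-handle twice. Rotating this sphere about the axis through the two points gives a twist diffeomorphism $\tau$ fixing $c$. It winds the corresponding tip once around a strand of $c$. If we disregard $c$, it only changes the framing of the tip by $\pm1$. The images of the tips under $\tau$ are again a standard set of tips.

A {\em dual sphere} for a component of a link in a 3-manifold is an embedded sphere meeting the link in a single transverse point, on that component. By the light bulb trick, a crossing change involving this component is realized by an isotopy if it takes place in the complement of the sphere. So is any even change of its framing.

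\begin{de}
A {\em pair} $(Z,L)$ is a compact, possibly disconnected 2-handlebody with a framed link in its boundary. A {\em 2-deformation} is a sequence of handle slides, and creations and cancellations of pairs of handles of index at most 2. We say $(Z,L)$ {\em dominates} $(Z',L')$, and write $(Z,L)\succeq(Z',L')$, if a 2-deformation changes $(Z,L)$ into a pair made from $(Z',L')$ by attaching handles away from $L'$.
\end{de}

Domination is transitive. For words, $w\succeq w'$ means that every tower of type $w$ dominates some tower of type $w'$. We use two operations on pairs.

Let $(P,C)$ be another pair. For each component of $C$, choose a point on $L$ or on the attaching circle of a 2-handle of $Z$. To {\em graft} $(P,C)$ at these points, join each point to its component by a 1-handle and take the framed connected sum across the handle. Attaching a tower along a circle is the same as attaching a 2-handle and grafting the tower on it. Grafting several towers of type $w$ on one circle is the same as grafting one. Domination of either pair is preserved by grafting, and also by attaching 2-handles along components of the link.

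To {\em carve} along an unknot in $\partial Z$ that is disjoint from $L$, push a spanning disk into $Z$ and delete its neighborhood. This performs 0-surgery on the boundary. The original pair dominates the result, since a cancelling 2-handle restores it. A special case is {\em slitting} a 1-handle lengthwise into two, by carving along a circle in its belt sphere.

\begin{lem}\label{cross}
Suppose $L'$ is obtained from $L$ by homotoping one component in the complement of the others. Then $(Z,L)$ dominates the result of grafting a tower of type $D$ on this component of $L'$, suitably framed.
\end{lem}

\begin{proof}
Consider one crossing change, viewed as a finger of $L'$ that clasps its own component. Slide the clasp along the component to the base of the finger. Then $L$ is a band sum of $L'$ with a twisted Whitehead double of a knot $\lambda$, and the band is short. Carve along a meridian of $\lambda$. Now $\lambda$ has a dual sphere missing $L'$, so it is the core of a new $S^1\times B^3$ summand. This summand with the Whitehead curve is a 2-handle with one self-plumbing, grafted on $L'$.
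\end{proof}

The next lemma is a 3-dimensional form of contraction and push-off \cite[2.3]{FQ}.

\begin{lem}\label{split}
If $P$ has type $D_{k+1}$, then $(P,c^n)$ dominates a disjoint union of $n$ towers of type $D_k$.
\end{lem}

\begin{proof}
Write the first stage as $F\times I\times J$, for intervals $I$ and $J$. The subtowers $P_\gamma$ are attached along the products with $J$ of annuli in $F\times\partial I$, one side at each end of $I$. Since $F\times I$ is built from collars of these annuli by adding 1-handles, $P$ is built from the $P_\gamma$ by adding the products of these handles with $J$. Slit them so as to cut $J$ into $n$ subintervals. We obtain $n$ copies of the first stage, with the $n$ copies of each tip $\gamma$ glued to the components of $c^n$ in $P_\gamma$. By induction on $k$, it remains to treat $k=0$, where these components are nullhomotopic.

So suppose that $n$ towers of type $S$ are glued along their tips to a link of nullhomotopic circles in the boundary of a 1-handlebody. We show that the result dominates $n$ disjoint towers of type $D$. Glue only the first tower. This gives a 1-handlebody $Z$ with a link $c\cup L$, where $L$ consists of the unused circles. The knot $c$ bounds a copy of $F$ in $\partial Z-L$ whose fundamental group dies in $\pi_1(\partial Z)=\pi_1(Z)$. Hence $c$ is, in $\pi_1(\partial Z-L)$, a product of commutators of conjugates of meridians.

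Represent these commutators by unknots $U_j$ in disjoint balls, each ball meeting $L$ in two trivial strands that form the Borromean tangle with $U_j$. Using Lemma~\ref{cross}, change $c$ to a band sum of longitudes of the $U_j$. Now carve along the $U_j$. The band sum becomes an unknot split from $L$, so the tower of type $D$ grafted on it splits off after deleting a 1-handle. Each strand has linking number 0 with its $U_j$, so the components of $L$ are still nullhomotopic. Continue with the remaining towers.
\end{proof}

Although a tower is not a 2-handle, we can slide over it.

\begin{lem}\label{slide}
Let $(Z,L)$ have some distinguished 2-handles, called caps. Let $\Gamma$ and $\Gamma'$ be framed links that miss the caps and are isotopic in $\partial Z-L$. Graft a tower $R_j$ on the $j$th cap of $(Z,L\cup\Gamma)$. The result dominates a pair made from $(Z,L\cup\Gamma')$ by grafting pairs $(R_j,c^{n_j})$, with one copy of $c$ on the $j$th cap and the others on $\Gamma'$.
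\end{lem}

\begin{proof}
The isotopy is a sequence of isotopies missing the caps and slides over the caps. Follow it in the grafted manifold, carrying along the feet of any 1-handles. A slide now also sums the moving strand with a new parallel copy of $c$ in $R_j$, across the 1-handle that joins $R_j$ to the cap. Slit this 1-handle so that the new band has a 1-handle of its own. This is a graft of the new copy on the moving strand.
\end{proof}

Suppose some subtowers of a tower have been replaced by caps. We define {\em contracted} subtowers recursively. A cap is contracted. A subtower with first stage $D$ is contracted if all subtowers attached to that stage are. One with first stage $S$ is contracted if all subtowers on one side are.

\begin{lem}\label{spheres}
Suppose all subtowers on the second side of a stage of type $S$ are contracted. Then each tip on the first side has a dual sphere in the boundary, and so does each top tip of a tower attached there. The spheres miss $c$, and miss the tips and subtowers that were not used in the contraction, apart from those just named.
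\end{lem}

\begin{proof}
The longitude of the attaching circle of a contracted subtower bounds an embedded disk in its boundary. Indeed, take a meridian disk of $\partial_+h$, chosen in type $S$ to miss the Bing components on the unused side. Its punctures are longitudes of tips, and we fill them inductively with parallel disks.

Let $a$ and $b$ be dual tips on the first and second sides. In $F\times\partial D^2$, the torus lying over a parallel copy of $b$ meets $a$ once, misses the other tips, and contains a longitude of $b$. Compress it along the above disk to get a dual sphere for $a$. If a tower $Q$ is attached along $a$, its top tips have dual spheres in $\partial Q$, which meet its attaching region in meridian disks. Replace these by parallel copies of the punctured dual sphere of $a$.
\end{proof}

We describe a tower with first stage $S$ by the types $(w,w')$ of the subtowers on its two sides. The last two lemmas give our version of the Norman trick:
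\begin{itemize}
\item[(N)] Suppose the first side has type $pD$, and replacing certain subtowers $R_j$ by caps contracts the second side. Replace the $R_j$, and the top stage of the first side, by 2-handles. Then the tower dominates the result of grafting suitable pairs $(R_j,c^{n_j})$ on these 2-handles.
\end{itemize}
To see this, write the top stage of the first side as 1-handles together with 2-handles attached along a link $\Gamma$. This link consists of the tips $\Gamma'$ of the previous stage, summed with local Whitehead curves. In the capped model, Lemma~\ref{spheres} and the light bulb trick give a framed isotopy from $\Gamma$ to $\Gamma'$. Apply Lemma~\ref{slide} and delete the 1-handles that are no longer used.

\begin{prop}\label{raise}
If $P$ has type $D_4$, then $(P,c^n)$ dominates a disjoint union of towers of any prescribed types $D_{k_1},\dots,D_{k_n}$.
\end{prop}

\begin{proof}
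Apply (N) with the $R_j$ all of the second side, and then Lemma~\ref{split}. This gives $(D_p,D_{q+1})\succeq(D_{p+q},D_q)$. Exchanging sides in the second step, we get $(D_3,D_3)\succeq(D_5,D_2)\succeq(D_4,D_6)$. Lemma~\ref{split} with $n=1$ lowers subscripts, so $D_4\succeq D_5$. Applying this repeatedly to top subtowers gives $D_4\succeq D_k$ for all $k$. Now use Lemma~\ref{split} again.
\end{proof}

To gain stages of type $D$, we need 2-handles that kill the new tips.

\begin{lem}\label{standard}
Suppose $(Z,L)\succeq(Q,L)$, where $Z$ is a connected 1-handlebody and $Q$ is a disjoint union of towers whose top tips $\delta_j$ are nullhomotopic in $Z$. Then after 2-deformation, $Z$ is made from a boundary sum $Q^+$ of the components of $Q$ and a 1-handlebody $Q'$ by attaching 2-handles away from $L$, with the following property. If we disregard $L$, their attaching link is isotopic in $\partial Q^+$ to the union of the $\delta_j$, with some framings, and standard cancelling circles for some 1-handles of $Q'$.
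\end{lem}

\begin{proof}
View $Q$ as a 1-handlebody with one 1-handle $d_j$ for each $\delta_j$, and $Z$ as $Q$ with 1- and 2-handles attached. We only create and slide handles outside $Q$. The arcs guiding the slides can be chosen to miss $L$, so we may disregard $L$.

Create a 1-handle parallel to each $d_j$, with a cancelling 2-handle $r_j$ running over both. Slide over $r_j$ to transfer all other attaching circles from $d_j$ to the new handle. We now see a copy of the old decomposition of $Z$, together with the pairs $(d_j,r_j)$. The difference between $r_j$ and $\delta_j$ is a loop in the copy representing $\delta_j^{\pm1}$, so it is nullhomotopic there. Slide $r_j$ over the 2-handles of the copy until it is homotopic to $\delta_j$ in the complement of the belt spheres of the $d_i$. These are dual spheres, so the light bulb trick isotopes each $r_j$ to $\delta_j$, split from the copy. Finally, the copy 2-deforms to a 1-handlebody. Perform this deformation, but leave each pair that it would cancel in place as an isolated pair.
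\end{proof}

\begin{thm}\label{reimbed}
For every $k\ge0$, we have $w_0\succeq D_7S^kw_0$.
\end{thm}

\begin{proof}
We claim that for all words $p,u$ and all $a,b,e\ge0$,
\begin{equation}\label{gain}
(pD,\ uD_6D_7)\succeq(pD_aD_bD_e,\ uD_6).
\end{equation}
Write the second type as $uSSD_4D_7$. Its subtowers of type $D_4D_7$ form four families $\mathcal R_{11},\mathcal R_{12},\mathcal R_{21},\mathcal R_{22}$, according to their sides at the two displayed stages $S$. Capping any one family contracts the second side.

Apply (N) with $\mathcal R_{11}$. For each resulting graft $(R,c^n)$, apply Proposition~\ref{raise} to the initial subtower of type $D_4$. Choose type $D_a$ for the copies of $c$ on the first side, and type $D_4$ for the remaining copy. The union $Q$ of these towers has trivial $\pi_1$-image in $R$, so Lemma~\ref{standard} applies. Keep only the 2-handles that correspond to the top tips $\Delta$ of $Q$, and let $\Gamma$ be their attaching link. After changing $\Delta$ by powers of $\tau$, the framed links $\Gamma$ and $\Delta$ are isotopic in $\partial Q^+$. However, the isotopy may cross the attaching circles of $Q$.

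Now replace $\mathcal R_{12}$ by caps. By Lemma~\ref{spheres}, the circles on which $Q^+$ is grafted have dual spheres. For those on the first side, this is because the second side is contracted. For those that carried $\mathcal R_{11}$, it is because their dual tips are capped. A meridian of an attaching circle of $Q$ can be slid along the connected sum to such a sphere. It therefore bounds an embedded disk that meets $\partial Q^+$ only in a thin tube around this circle, and each of the above crossings can be replaced by a push across such a disk. Thus $\Gamma$ and $\Delta$ are isotopic in the capped model.

Apply Lemma~\ref{slide}, delete the unused handles of $Q^+$, and split the new grafts by Proposition~\ref{raise}. The first side now has type $pD_aD_b$. After truncation, both $\mathcal R_{11}$ and $\mathcal R_{12}$ have been replaced by towers of type $D_4$. Repeat with $\mathcal R_{21}$ and $\mathcal R_{22}$, this time replacing the top stage $D$ by $D_0D_e$. This proves (\ref{gain}).

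Using (\ref{gain}) twice, with the sides exchanged the second time, gives
\[
(D_6D_7,\,D_6D_7)\succeq(D_6D_{k+7}D_7D_7,\,D_6)\succeq(D_6D_{k+7}D_7,\,D_6D_{k+7}D_7).
\]
The first and last towers have types $w_0$ and $D_7S^kw_0$.
\end{proof}

\section{Weinstein towers}\label{weinstein}

A {\em Weinstein pair} is a 4-dimensional Weinstein domain with a Legendrian link in its boundary. We write $(Z,L)\succeq_W(Z',L')$ if, up to Weinstein homotopy and Legendrian isotopy, $(Z,L)$ is made from $(Z',L')$ by attaching Weinstein handles away from $L'$. Grafting is defined using Weinstein 1-handles and Legendrian connected sums, and it preserves $\succeq_W$. Grafting the standard ball with its standard unknot $(B^4,O)$ changes nothing. A {\em Weinstein tower} is a tower whose 1-stage pieces are standard Weinstein 1-handlebodies with Legendrian tips and attaching circles, each piece above the first being grafted on a Weinstein 2-handle along its tip.

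Let $\kappa[m]$ denote the Legendrian knot $\kappa$ stabilized $m$ times with each sign. We use the theorem of Fuchs and Tabachnikov \cite{FT}, proved for arbitrary contact 3-manifolds in \cite{DG}: if $\kappa$ and $\kappa'$ are smoothly isotopic, then for large $m$, $\kappa[m]$ is Legendrian isotopic to a stabilization of $\kappa'$. We can assume that the Legendrian isotopy transports smooth framings as the given isotopy does. (Break the isotopy into steps, each taking place in a tubular neighborhood of the knot, and apply the theorem in these solid tori.)

The next lemma supplies the zigzags. It is related to Lin's Lagrangian cobordisms from stabilized knots \cite{Lin} and to Lazarev's Weinstein subdomains with stabilized attaching spheres \cite{La}.

\begin{lem}\label{zigzag}
For every nonempty word $w$, there is a Weinstein tower $(T,c)$ of type $w$, with $tb(c)=1$ and rotation number $0$, such that $(B^4,O)\succeq_W(T,c[1])$.
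\end{lem}

Given the lemma for $w$, we can graft $m$ copies of $(T,c[1])$ on any knot $\kappa$ and slide the zigzags onto $\kappa$. Hence:
\begin{itemize}
\item[$(*)$] After passing to a dominated pair, we can move a link component, or the attaching circle of the last 2-handle, by any smooth isotopy. The cost is that a Weinstein tower of type $w$ is grafted on it.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{zigzag}]
Start with Gompf's Legendrian diagram of the 1-stage tower $T_1$ with genus 1 or one positive double point, according to the first letter of $w$ (\cite{G1}, \cite[Figure~4]{G}). It has $tb(c)=1$. Each tip runs once over its own 1-handle, and its contact framing is the standard framing $0$.

Choose a tip $a$ and a strand of $c$ adjacent to it in its 1-handle. Give this strand a zigzag across $a$, followed by an opposite zigzag back across $a$. The knot $c$ becomes $c[1]$, and the two strands acquire a full left twist. Thus the link $c[1]\cup a$, with framing $-1$ on $a$, is the image of the standard framed link under a twist $\tau$. So a Weinstein 2-handle along $a$ is smoothly a standard cap. Attach this handle, making $c[1]$ an unknot. In type $S$, also attach a Weinstein handle along a single stabilization of the other tip $b$, with framing $-2$. The 2-handles cancel the 1-handles, giving the standard ball. In its boundary, $c[1]$ is an unknot with $tb=-1$, so it is $O$ by \cite{EF}. This proves the lemma when $w$ has length 1.

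Otherwise, delete the first letter of $w$ to get $w'$, and assume $(*)$ for $w'$. Choose a Darboux ball in $\partial T_1$ that meets $c[1]$ in the arc with the two zigzags. The tips can be smoothly pushed off this ball in the complement of $c[1]$. In type $S$, first apply $(*)$ to the handle on $b$. Since $a$ is capped, $b$ has a dual sphere missing $c[1]$, so we can move it off the ball and also change its framing to $0$. Then reorder the handles and apply $(*)$ to move $a$ off the ball, in the complement of the other curves. In type $D$ only this last step is needed. We obtain a Weinstein tower of type $w$ in which the two zigzags are disjoint from all 2-handles. Removing them gives the required $c$.
\end{proof}

\begin{thm}\label{wreimbed}
Let $(P,c)$ be a Weinstein pair that is diffeomorphic to a tower whose type begins with $w_0$. Then for each $k$, we have $(P,c)\succeq_W(Q,c')$ for a Weinstein tower of type $w=w_0S^kw_0D_7$. If the knots are disregarded, the Weinstein cobordism from $\partial Q$ to $\partial P$ is homotopic to one whose first handles turn $Q$ into a standard ball.
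\end{thm}

\begin{proof}
Repeated use of Theorem~\ref{reimbed} on top subtowers gives $w_0\succeq wD_7$. So $(P,c)$ smoothly dominates a tower $(Q_1,c_1)$ of type $w$ whose top tips are nullhomotopic in $P$. Lemma~\ref{standard} now gives the following description. There is a ball $B$, made from a boundary sum of $Q_1$ and a 1-handlebody by attaching cancelling 2-handles along the top tips and standard circles. There is a knot $c^*\subset\partial(P\natural B)$ missing these 2-handles. It is isotopic to $c$ in $\partial(P\natural B)=\partial P$, and isotopic to $c_1$ once these 2-handles are deleted.

Twisting a 1-handle changes the framing of its tip arbitrarily. Working down from the top stage, we can therefore identify each piece of $Q_1$ with a standard Weinstein 1-handlebody so that the 2-handles on its tips have the Weinstein framing, and then make its attaching circle Legendrian. This makes $Q_1$ a Weinstein tower and $B$ a standard ball. Thus $P\natural B$ is Weinstein homotopic to $P$.

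Make $c^*$ Legendrian and apply the Fuchs--Tabachnikov theorem to the two isotopies. The second carries the attaching circles of the deleted 2-handles along. For large $m$, we find that $(P,c[m])$ dominates $Q_1$ with a stabilization of $c_1$. By Lemma~\ref{zigzag}, $(P,c)$ dominates $(P,c[m])$ with $m$ towers $T$ of type $w$ grafted on it. Let $Q$ be $Q_1$ with these towers grafted on it.

If the knots are disregarded, we have only changed attaching maps by contact isotopies. So we can first attach the handles along the top tips of $Q_1$ and those that turn each $T$ into a ball. The result is a standard ball.
\end{proof}

\section{Hulls and totally real annuli}\label{hulls}

Fix a Stein surface $\Omega$. Intersections of convex sets are convex, and a convex set has a basis of compact convex neighborhoods. We use the local maximum principle of Rossi in the following form \cite{R} (see also \cite[Theorem~1.1 and Remark~1.7]{NRS}).
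\begin{itemize}
\item[(M)] A plurisubharmonic function defined near a point of $\hat E-E$ cannot have a local maximum on $\hat E$ at that point.
\end{itemize}
The two lemmas below are variants of results of Eliashberg \cite{E}, Forstneri\v c and Kozak \cite{FK}, and Rosay \cite{R}. We prove them in the form that we need.

A real surface $A$ is {\em adapted} to a plurisubharmonic function $\varphi$ at $p\in A$ if one of the following holds. Either $A$ meets the level set through $p$ transversely in a Legendrian curve, or there are holomorphic coordinates $z=x+iy$ centered at $p$ with $A=\R^2$ and $\varphi-\varphi(p)=\sum(a_jx_j^2+b_jy_j^2)$. In both cases $A$ is totally real at $p$.

\begin{lem}\label{descend}
Let $E\subset E'$ be compact, with $E'$ convex. Let $\varphi$ be plurisubharmonic near $\cl(E'-E)$ and positive on $E'-E$. Suppose that near each $p\in E\cap\cl(E'-E)$ with $\varphi(p)>0$, the set $E$ lies in a surface adapted to $\varphi$ at $p$. Then $E$ is convex.
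\end{lem}

\begin{proof}
Suppose $Y=\hat E-E\subset E'-E$ is nonempty, and let $p$ maximize $\varphi$ on $\cl Y$. By (M), $p\in E$. Let $A$ be the adapted surface. We first find a function $f$, real on $A$, such that on $\{\varphi\le\varphi(p)\}$ near $p$,
\begin{equation}\label{sector}
\re f\le C|\im f|,\qquad |z|^2\le C|f| .
\end{equation}
In the quadratic case take $f=\sum(a_j-\epsilon)z_j^2$ with $\epsilon$ small. This works because $a_j+b_j>0$.

In the transverse case, choose coordinates $z_1,z_2$ centered at $p$ and real on $A$, with $\bar\partial z_j$ vanishing to infinite order along $A$ and $x_1=\varphi-\varphi(p)$ on $A$. The sublevel set is $\{x_1+\lambda(x_2,y)\le0\}$. At $y=0$ we have $\lambda=0$, $\lambda_{y_2}=0$ by the Legendrian condition, and $\lambda_{y_2y_2}>0$ by pseudoconvexity. So $\lambda\ge-C|y_1|+c|y|^2$ with $c>0$. Take $f=z_1-\epsilon z_2^2$. For small $\epsilon$ we get $\re f+c'(x_2^2+|y|^2)\le C|\im f|$ with $c'>0$, which implies (\ref{sector}).

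On $\C-[1,\infty)$ write $\log(1-\zeta)=u+iv$ with $|v|<\pi$, and set $\beta(\zeta)=v^2-\alpha(u)$. Here $\alpha$ is smooth, $0\le\alpha''\le1$, and $\alpha$ vanishes exactly for $u\le1$. Then $\beta$ is subharmonic. Fix $u_1$ with $\alpha(u_1)>\pi^2+1$. Put $\zeta=f/\delta$ and
\[
\Phi=\beta(\zeta)+\eta|y|^2/\delta .
\]
Consider the compact region near $p$ where (\ref{sector}) holds and $u\le u_1$. There $|z|^2=O(\delta)$, so we can fix $\eta>0$, independent of $\delta$, with $\Phi<-\frac12$ where $u=u_1$. For small $\delta$, $\Phi$ is plurisubharmonic near this region, since the errors from $\bar\partial f$ are smaller than any power of $\delta$. Also $\Phi\le0$ on $A$. By (M), $\Phi\le0$ on the part of $Y$ in the region. Near $p$ we have $\alpha(u)=0$, so $Y\subset A$ there. But then at a point $q\in Y$ near $p$, the function $2|y|^2-|x-x(q)|^2$ contradicts (M).
\end{proof}

We say a compact totally real annulus $A$ is {\em attached} to a pseudoconvex domain $W$, possibly disconnected, if it meets $W$ exactly in $\partial A$, transversely and along Legendrian circles. We always extend $A$ slightly into $W$, and choose a plurisubharmonic defining function to which it is adapted near $\partial A$. (In the above coordinates, multiply any defining function by $1+\mu y_2$ for a suitable function $\mu$, and compose with a convex function.)

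\begin{lem}\label{thicken}
Suppose a convex set $E$ agrees with $W\cup A$ near an attached annulus $A$. Then $E$ can be changed in any neighborhood $U$ of $A$ to a convex set $E^+$ with smooth pseudoconvex boundary near $A$. Up to a small isotopy near $\partial A$, the set $E^+$ is the union of $E$ with a thin tubular neighborhood of $A$, and it contains the extended annulus in its interior.
\end{lem}

\begin{proof}
Let $\varphi$ be the defining function. Along each circle of $\partial A$, use coordinates as above with $x_2$ periodic, and define $\Phi$ using $f=z_1$. On $W$, (\ref{sector}) holds with $|y|^2$ in place of $|z|^2$. So $\Phi$ is again plurisubharmonic near the small set $W'=W\cap\{u\le u_1\}$, and negative where $u=u_1$. Delete the part of $W'$ where $\Phi>0$ from $E$. The remainder $E_0$ is convex by (M).

In the coordinates $u$, $v$, $x_2$ and $t=y_2/\sqrt\delta$, as $\delta\to0$ we have smooth convergence
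\[
\varphi/\delta\to1-e^u(\cos v+\theta\sin v)+qt^2,\qquad \Phi\to v^2-\alpha(u)+\eta t^2,
\]
where $\theta$ and $q>0$ depend only on $x_2$. So for small $\delta$, both functions are strictly convex in $(v,t)$ near $W'$. Their regularized maximum $\Psi$ has the same property and is plurisubharmonic. It equals $\varphi/\delta$ near $\partial W\cap\{u=u_1\}$. On the extended annulus it is negative for $u>1$, and near the part with $\frac14\le u\le1$ it equals $\Phi$.

Discard the region $u<\frac12$. Continue $\Psi$ along the rest of $A$ as a nonnegative function vanishing on $A$ with positive normal Hessian, and along $\partial W$ as $\varphi/\delta$. It remains plurisubharmonic near $A$, since $A$ is totally real. Let $\chi$ be a cutoff function supported in $U$ and equal to 1 near $A\cup W'$. For small $\epsilon$, define $E^+$ near $U\cap\partial E_0$ by $\Psi\le\epsilon\chi$, keeping the rest of $E_0$. Its slices normal to the annulus are convex disks, so it has the stated shape.

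If $\epsilon$ is small, then $E^+$, and hence its hull, lies in a small neighborhood of $E_0$. Before choosing $\epsilon$, fix a $C^2$-small function $\chi'\ge0$ that vanishes near the support of $\chi$ and is positive on $\partial U$. Then $\Psi-\epsilon\chi-\chi'$ is plurisubharmonic, nonpositive on $E^+$, and negative where the hull meets $\partial U$. By (M), $Y=\widehat{E^+}-E^+$ stays away from the support of $\chi$. By (M) again, $Y$ lies in the hull of $E^+\cap\cl Y\subset E$. So $Y\subset E$. Since $E=E^+$ near $Y$, it follows that $Y$ is empty.
\end{proof}

\section{Convex Freedman handlebodies}\label{freedman}

\begin{de}
A {\em box} is a compact pseudoconvex domain $P\subset\Omega$ with a Legendrian knot $c\subset\partial P$, such that $(P,c)$ is diffeomorphic to a tower whose type begins with $w_0$. A {\em configuration} is a convex set consisting of a compact pseudoconvex domain $W$, finitely many boxes, and for each box an attached annulus $A$ joining its knot to $W$. The domains are disjoint, as are the annuli.
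\end{de}

We pass from Weinstein to Stein geometry by \cite[Theorem~1.1(b) and Chapter~15]{CE}. This applies to any Weinstein homotopy that starts from a Stein domain or cobordism. It says that after a diffeotopy and a reparametrization of its values, the final Morse function is plurisubharmonic for the original complex structure. Moreover, its induced Weinstein structure is homotopic to the final one through structures with the same function. Patching by a regularized maximum lets us keep the original level sets near the boundary.

\begin{prop}\label{step}
Let $P$ be a box of a configuration, and fix $k$ and $\epsilon>0$. Then $P$ can be replaced by a subset
\[
P^*=A'\cup T\cup\textstyle\bigcup_i(A_i\cup P_i)
\]
without destroying convexity. Here $T$ and the $P_i$ are disjoint boxes in $\inter P$, of types $w_0S^k$ and $w_0$. The annulus $A'$ extends $A$ smoothly to an annulus attached to the knot of $T$. The $A_i$ are attached annuli joining the top tips of $T$ to the knots of the $P_i$. A regular neighborhood of $P^*$ is a tower of type $w_0S^kw_0$, and:
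\begin{itemize}
\item[a)] $P^*-A'$ has diameter less than $\epsilon$;
\item[b)] $\pi_1(\partial P-c)\to\pi_1(P-P^*)$ is onto;
\item[c)] every loop in $\partial P_i-A_i$, pushed off $P_i$, is nullhomotopic in $P-P^*$.
\end{itemize}
\end{prop}

\begin{proof}
Take $Q$ from Theorem~\ref{wreimbed}. First realize the standard ball of that theorem as a sublevel set with a single critical point. Lower the level until the ball has diameter less than $\epsilon$, and then realize $Q$ as a sublevel set inside it. The Stein cobordism from $\partial Q$ to $\partial P$ is Weinstein homotopic to the one in the theorem. We can therefore realize on it the handle structure that avoids the knot.

Let $Q_0\subset Q$ be the subtower of type $w_0S^kw_0$. We have obtained a plurisubharmonic Morse function $\varphi$ on $P$. Order the handles of $Q$ so that
\[
\{\varphi\le0\}=T\sqcup\textstyle\bigsqcup_iP_i\ \subset\ Q_0\ \subset\ Q
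\]
are sublevel sets. By Gray stability, the Legendrian knots and isotopies of the handle description carry over to the levels of $\varphi$.

Move $c$ down from $\partial P$ to $\partial T$, following the gradient flow past the critical levels and the Legendrian isotopies in between. It sweeps out an adapted annulus $A'$ that misses the critical points.

Each $P_i$ is joined to $T$ by one critical point of index 1 and one of index 2. After a $C^2$-small change, $\varphi$ is quadratic near these points, with the diagonal form used in Section~\ref{hulls}. At the index 2 point, take $a_1,a_2<0$, so that the slices of $\R^2$ are the attaching circle. At the index 1 point, take $a_1<0<a_2$. The slices of $\R^2$ below and above this point are the local model of a Legendrian connected sum. Move the attaching circle down together with $c$, by Legendrian isotopy, until it has this form. It then splits into the tip of $T$ and the knot of $P_i$. This sweeps out an adapted annulus $A_i$. Lemma~\ref{descend} now gives convexity.

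The union of $Q_0$ with a tube around $A'$ is a regular neighborhood of $P^*$. Its complement is built on $\partial P-c$ from handles of index at least 2, which proves (b). The top tips of $Q_0$ are nullhomotopic in the towers of type $D_7$ attached to them. So the map $\pi_1(\partial_+Q_0)\to\pi_1(P-P^*)$ factors through the fundamental group of the solid torus $\partial_+h$, where $h$ is $Q_0$ with caps attached. The loops in (c) lie in a neighborhood of one component of an iterated Bing--Whitehead double, so they are trivial in this group.
\end{proof}

We need three facts from Freedman's theory.
\begin{itemize}
\item[(F1)] Suppose the $j$th stage of type $D$ in an infinite tower is followed by $a_j$ stages of type $S$, with $\sum a_j/2^j=\infty$. Then its endpoint compactification is a topological 2-handle \cite[Proposition~2.7(a) and the following text]{G}. We call it a {\em Freedman handle}.
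\item[(F2)] An embedded Freedman handle, smooth away from its endpoints, is collared if its complement is locally simply connected at these points (\cite[9.3A]{FQ}; cf.\ \cite[Proposition~2.7(b)]{G}).
\item[(F3)] Let $h'\subset h$ be topological 2-handles with the same attaching circle, with $h'$ collared and $\pi_1(h-h')\cong\Z$. Then $h'$ is {\em standard} in $h$, that is, isotopic rel $\partial h$ to a product neighborhood of the core \cite[proof of Theorem~2.8]{G}.
\end{itemize}

\begin{thm}\label{level}
Every neighborhood of a configuration contains a collared, convex topological 4-manifold $N$, made from $W$ by a small isotopy and attaching one Freedman handle for each box $P$. This handle consists of a thin tube around $A$ and a subset of $P$. The map $\pi_1(\partial P-N)\to\pi_1(P-N)$ is onto.
\end{thm}

\begin{proof}
Let $E_1$ be the configuration. Given a configuration $E_j$ with domain $W_j$, apply Proposition~\ref{step} to all of its boxes, with $k=4^j$ and $\epsilon\le2^{-j}$. Then thicken each $A\cup A'$ by Lemma~\ref{thicken}. The result is a configuration $E_{j+1}$. Its domain $W_{j+1}$ consists of $W_j$, the tubes and the towers $T$, and its boxes are the $P_i$. All later changes can be confined to the interiors of the boxes of $E_j$.

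The nested boxes are disjoint at each step and have diameters tending to 0. So the $E_j$ converge to a compact set $N$, which is $W$ with the endpoint compactifications of towers of type $w_0S^4w_0S^{16}\cdots$ attached. These are Freedman handles by (F1). At each step, choose a compact convex neighborhood $V_j$ of $E_j$ within distance $1/j$ of it, and keep $E_{j+1}$ and $V_{j+1}$ in its interior. Then $N=\bigcap V_j$ is convex.

Let $P$ be a box from any step. The union of $N\cap P$ with the $P_i$ is $P^*$ with its annuli thickened, so (b) and (c) of Proposition~\ref{step} apply to it. A loop in $P-N$ misses all sufficiently late boxes. Applying (b) finitely many times pushes it into $\partial P-N$, which proves the last assertion. By that assertion for $P_i$, together with (c), the inclusion $P_i-N\subset P-N$ is trivial on $\pi_1$. The boxes containing a given endpoint form a neighborhood basis of it, so $N$ is collared by (F2).
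\end{proof}

\begin{adden}\label{inner}
\begin{itemize}
\item[a)] Suppose a topological 2-handle $h$ is made from a regular neighborhood of $A\cup P$ by attaching topological 2-handles. Then the corresponding Freedman handle of $N$ is standard in $h$.
\item[b)] We can arrange that $\inter N$ contains, for each $j$, a configuration $E_j^-$ made as follows. Take $W_j$, the annuli $A\cup A'$ and the boxes $T$ of the $j$th step, remove thin collars from the domains, and extend the annuli.
\item[c)] For every $\epsilon>0$, $\partial N$ then has a collar in $N$, with fibers of diameter less than $\epsilon$, whose middle level bounds another manifold $N'$ as in the theorem.
\end{itemize}
\end{adden}

\begin{proof}
(a) The complement of the regular neighborhood in $h$ is built on $\partial_+h$ from 2-handles. By the last assertion of the theorem, $\pi_1(h-N)$ is thus generated by a meridian. This has infinite order in homology, so (F3) applies.

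(b) The set $E_j^-$ is convex by Lemma~\ref{descend}, applied as in Proposition~\ref{step} but omitting the $A_i$, and then discarding the components in the $P_i$. Choose the collars, of width less than $1/j$, before applying Lemma~\ref{thicken}. We can then keep all later changes away from $E_j^-$.

(c) For large $j$, $N$ is $W_j$ with small Freedman handles attached. Extend them across the collar of $W_j$ to get small 2-handles $h$. They contain the annuli and boxes of $E_j^-$ as in (a). Apply the theorem to $E_j^-$ to get $N'\subset\inter N$. The region between $N'$ and $N$ consists of part of the thin collar and, by (a), a product region in each $h$. Extend this product slightly into $N'$.
\end{proof}

\section{Runge onions}\label{onions}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct an initial configuration, then the core with a sequence of convex levels, and finally the Cantor set.

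{\em The initial configuration.} As in \cite[proof of Theorem~3.8]{G}, we can assume that the union $\HH^-$ of the 0- and 1-handles is smoothly embedded. After isotopy, its core graph consists of geodesic segments in a flat open surface that is embedded as a real analytic, totally real submanifold. Complexifying the flat charts gives holomorphic coordinates $x+iy$.

At each vertex, choose a smooth star-shaped neighborhood of the edge rays in $\R^2$ whose ends are strips of half-width 1. Let $b$ be the square of its gauge function, cut off radially near the origin. This is smooth with bounded Hessian, so for large $M$ the sets
\[
\{b(x/\sigma)+M|y|^2/\sigma^2\le1\}
\]
are pseudoconvex. For small $\sigma$ they fit together along the edges, where they are the tubes $x_2^2+M|y|^2\le\sigma^2$. After isotopy and reindexing, they are the levels $\HH^-_\sigma$ of the mapping cylinder of $\HH^-$. On the tubes, the lines with $y_1=0$ and $z_2$ constant are Legendrian. Isotope the attaching link to follow such lines and to be Legendrian elsewhere. Since dilations are holomorphic, the 2-cells of $K$ now meet every $\partial\HH^-_\sigma$ in a Legendrian link.

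By \cite[Theorem~2.8]{G}, we can isotope each 2-handle onto a Freedman handle whose type begins with $w_0$, and we may refine this handle as we please. Its subtower of type $w_0$ is a regular neighborhood of $A\cup P$, where $A$ is an annulus and $P$ is a copy of the subtower in its interior. Since $P$ is a regular neighborhood of a graph, we can make it pseudoconvex as above. Its boundary then has the unique tight contact structure. Make its knot $c$ Legendrian.

By the Eliashberg--Harlamov theorem \cite[Theorem~3.5]{G}, $A$ can be made totally real rel boundary if its relative Chern and normal Euler numbers vanish. As in \cite[proof of Theorem~3.6]{G}, this prescribes $tb(c)$ and the rotation number of $c$. The required values have the correct parity and are independent of the refinement. Refining by a tower from Lemma~\ref{zigzag} raises $tb(c)$ by 2 and preserves the rotation number. After enough refinement we therefore reach the required values by stabilizing $c$.

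The union of $\HH^-$, the annuli and the boxes has a plurisubharmonic function on a neighborhood, because the domains have one and the annuli are totally real. Construct $\Psi$ for this union as in Lemma~\ref{thicken}; this step did not use convexity. The domain $\Omega$ bounded by $\{\Psi=\epsilon\}$ is then Stein for small $\epsilon$, and its compact subset defined by $\Psi\le0$ is convex by (M). Remove thin collars from $\HH^-$ and the boxes. By Lemma~\ref{descend}, we obtain a configuration $E^1$ in $\Omega$.

{\em The core.} Suppose $E^i$ is a configuration with domain $\HH^-_{\sigma_i}$. Let $N_i$ be given by Theorem~\ref{level}, with $N_i\subset\inter N_{i-1}$ if $i>1$. Take the first inner configuration of Addendum~\ref{inner}(b). Shrink its domain to $\HH^-_{\sigma_{i+1}}$, where $\sigma_{i+1}<\sigma_i/2$, and extend the annuli along $K$. By Lemma~\ref{descend}, applied to a convex function of $\sigma$, this gives a configuration $E^{i+1}\subset\inter N_i$.

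For each 2-handle of $\HH$, the boxes $P^i$ of the $E^i$ shrink to a point. The annuli increase to a totally real punctured disk, which is completed by this point. We obtain an embedding of $K$ that is smooth on each cell except at the centers of the 2-cells. Its image is $\bigcap E^i$, so it is convex.

We extend this to $\HH$ as in \cite[proof of Theorem~4.1]{G}. Let $h_i=N_i\cap P^i$, which is a topological 2-handle. Away from the $h_i$, the manifold $N_i$ is $\HH^-_{\sigma_i}$ with thin tubes around the 2-cells. Choose these tubes to shrink rapidly. Then uniqueness of tubular neighborhoods identifies these parts of the $N_i$ with the corresponding parts of levels $\HH_{s_i}$, where $1=s_1>s_2>\cdots\to0$. The identifications are compatible and converge to the given map on $K$. They respect the canonical framings, so they extend over the solid tori $\partial_+h_i$.

What remains between consecutive levels of $\HH$ is one copy of $S^1\times B^3$ in each 2-handle. By Addendum~\ref{inner}(a), the corresponding region $\cl(h_i-N_{i+1})$ is also $S^1\times B^3$. Every homeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$, so we obtain a bijection $g_0\colon\HH\to N_1$ with $g_0(\HH_{s_i})=N_i$. It is continuous at the centers of the 2-cells because the $P^i$ shrink to points. Hence it is a homeomorphism. By Addendum~\ref{inner}(a), $N_1$ is ambiently isotopic to the original handlebody. A homeomorphism of a 2-handle that fixes the attaching region is isotopic to the identity relative to that region. Thus $g_0$ is ambiently isotopic to the original embedding.

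{\em The Cantor set.} Call the parameters $s_i$ {\em marked}. Suppose that $g_n\colon\HH\to N_1$ is a homeomorphism, that finitely many further parameters have been marked, and that $g_n(\HH_s)$ is a manifold as in Theorem~\ref{level} for each marked $s$. Choose a marked $s$, and apply Addendum~\ref{inner}(c) to $N=g_n(\HH_s)$. Pushing along the collar gives a homeomorphism $F\colon N\to N'$ close to the inclusion. Choose $s'$ slightly less than $s$. On $\HH_{s'}$, define $g_{n+1}$ by a small radial stretch onto $\HH_s$ followed by $F\circ g_n$. Between $s'$ and $s$ use the outer half of the collar, and above $s$ use $g_n$. Mark $s'$. We can take $g_{n+1}$ arbitrarily close to $g_n$, and equal to it on $K$ and on the boundaries of the previously marked levels.

Continue so that each marked parameter is chosen infinitely often. If the changes decrease fast enough, the $g_n$ converge to a homeomorphism $g\colon\HH\to N_1$. It is isotopic to $g_0$ rel boundary, by local contractibility of the homeomorphism group \cite{EK}. For every marked $s$, the set $g(\HH_s)$ is convex. Taking intersections, so is $g(\HH_\sigma)$ whenever $\sigma$ is a decreasing limit of marked parameters.

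The marked parameters have no isolated points and accumulate at 0. So their closure is perfect, and all but countably many of its points are such limits. These limits therefore contain a Cantor set with minimum 0. Shrink $\HH$ by an ambient isotopy onto the level given by its maximum, and reparametrize so that this Cantor set becomes $\Sigma$. The result is a Runge onion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{disk}]
Let $(T,c)$ be the tower of type $w_0$ from Lemma~\ref{zigzag}. Realize $T$ as a sublevel set of a plurisubharmonic Morse function on the unit ball. After perturbation, $c$ flows up to $S^3$, sweeping out an adapted annulus $A$. The resulting knot has $tb=1$, so it is not smoothly slice \cite{Ru}. By Lemma~\ref{descend}, $A\cup T$ is polynomially convex.

Now construct the core as in the previous proof, with $\Omega=\C^2$ and no domain $W$. Proposition~\ref{step} takes place inside the box, so we obtain a decreasing sequence of polynomially convex sets, each an annulus with a box. Their intersection is a polynomially convex disk, smooth and totally real except at one point. To see that it is locally flat there, build the handles $h_i$ using arbitrary thin tubes. As before, they exhibit the disk as the core of a topological 2-handle.
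\end{proof}

\end{document}
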